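\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\REA}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sh}{sh}
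\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title[The center of the REA via Hecke characters]{The center of the reflection equation algebra via Hecke characters of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for every quantum Schur function $s_\lambda$ in the reflection equation algebra (REA) of $U_q(\mathfrak{gl}_N)$. These elements form a basis of the center. We expand them in a PBW basis in which the diagonal generators occur through their braided powers. Up to an explicit product, each coefficient is a single value of the Hecke algebra character $\chi^\lambda$, taken at a symmetrizer times an explicit braid. The formula of Jordan and White is the case where $\lambda$ is one column.

The formula also holds for the super and multiparameter REAs. It yields a MacMahon master theorem for the REA, and explicit coefficients for the quantum Cayley-Hamilton identity of a supermatrix.
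\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $A=(a^i_j)$ be an $N\times N$ matrix with commuting entries. The Schur polynomials $s_\lambda$ in its eigenvalues, for $\lambda$ with at most $N$ rows, form a basis of the conjugation invariants. For $\lambda\vdash k$, a formula going back to Schur and Littlewood \cite{Li} expresses them in the entries of $A$:
\begin{equation}\label{eq:classical}
s_\lambda=\sum_M\ \prod_i\frac{\mu_i!}{\prod_j m_{ij}!}\cdot\chi^\lambda(\Omega_M\sigma_M)\cdot\prod_{i,j}(a^i_j)^{m_{ij}}.
\end{equation}
Here $M=(m_{ij})$ runs over the matrices of non-negative integers with total $k$ whose $i$th row and $i$th column have the same sum $\mu_i$. The set $\{1,\dots,k\}$ is cut into blocks of sizes $\mu_1,\dots,\mu_N$, the element $\Omega_M$ is the average of the corresponding Young subgroup, and $\sigma_M$ is any permutation sending $m_{ij}$ elements of block $i$ into block $j$. For one column, \eqref{eq:classical} is the sum of the principal minors. For one row, it is MacMahon's master theorem.

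In this paper we quantize \eqref{eq:classical} to the reflection equation algebra (REA), the conjugation-equivariant deformation of the algebra of functions on matrices. The center of the REA has a basis of quantum Schur functions $s_\lambda$, whose multiplication rule and Harish-Chandra images are known \cite{GPS2,JLM,LLZ}. They are defined as traces of long products of $R$-matrices and copies of $A$, and it is hard to write such a trace in ordered monomials. Jordan and White \cite{JW} did so for the generators $c_k=s_{(1^k)}$:
\begin{equation}\label{eq:JW}
c_k=\sum_{I=\{i_1<\dots<i_k\}}q^{-2\wt(I)}\sum_{\sigma\in \mathrm{Sym}(I)}(-q)^{\ell(\sigma)}q^{e(\sigma)}\,a^{i_1}_{\sigma(i_1)}\cdots a^{i_k}_{\sigma(i_k)}.
\end{equation}
Here $\wt(I)=\sum_{i\in I}i$, and $\ell(\sigma)$ and $e(\sigma)$ count the inversions and exceedances of $\sigma$ as a permutation of $\{1,\dots,N\}$.

One cannot read off the other $s_\lambda$ from \eqref{eq:JW}, because a product of $c_k$'s has to be reordered, and the relations of the REA introduce new indices when this is done. As far as we know, no closed ordered formula has been given for any other family of shapes, or for the $c_k$ in the super case. We give one formula covering all shapes, in the ordinary and super cases alike.

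\subsection{Statement of results}\label{sec:results}
We work over $\mathbb{C}(q)$ and put $\hbar=q-q^{-1}$. Let $N=N_0+N_1$. The setting of \cite{JW} is $N_1=0$. Put
\[
q_i=\begin{cases}q& i\le N_0,\\ -q^{-1}& i>N_0,\end{cases}\qquad
w_i=q^{-1}q_i^{-1}\prod_{c<i}q_c^{-2},\qquad [n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}}.
\]
Thus $q_i-q_i^{-1}=\hbar$ for all $i$, and $w_i=q^{-2i}$ for $i\le N_0$. Let $V$ have basis $\ket1,\dots,\ket N$, and define the Hecke symmetry $T$ on $V\otimes V$ by
\[
T\ket{xy}=\begin{cases}\ket{yx}&x<y,\\ q_x\ket{xx}&x=y,\\ \ket{yx}+\hbar\ket{xy}&x>y.\end{cases}
\]
The REA $\REA$ is generated by the entries $a^i_j=\bra iA\ket j$ of a matrix $A$, subject to
\[
TA_1TA_1=A_1TA_1T,\qquad A_1=A\otimes 1.
\]
The usual $R$-matrix of $\mathfrak{gl}_{N_0|N_1}$ differs from $T$ by signs. These signs, and arbitrary multiparameters, are restored in Section \ref{sec:multi}.

The Hecke algebra $H_k$ acts on $V^{\otimes k}$, its generator $T_a$ acting by $T$ in positions $a,a+1$. For $\lambda\vdash k$, let $\chi^\lambda$ be the irreducible character, labelled so that $\chi^{(k)}(T_a)=q$, and let $E_\lambda$ be a corresponding primitive idempotent. Put $A_{\overline 1}=A_1$, $A_{\overline{j+1}}=T_jA_{\overline j}T_j^{-1}$ and $D=\mathrm{diag}(w_1,\dots,w_N)$. The \emph{quantum Schur functions} are the central elements
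\[
s_\lambda=\Tr\big(D^{\otimes k}A_{\overline 1}\cdots A_{\overline k}\,E_\lambda\big).
\]

Our formula involves a monomial, a braid and a scalar attached to each matrix $M=(m_{ij})$ of non-negative integers. Call $M$ \emph{admissible} if $m_{ij}\le1$ whenever $q_i\ne q_j$. Let $\mathcal M_k$ be the set of admissible matrices with total $k$ whose $i$th row and $i$th column have the same sum $\mu_i$ for every $i$. We regard $M$ as a collection of \emph{arrows}, with $m_{ij}$ copies of the arrow $(i,j)$.

\smallskip\noindent\emph{The monomial.} The \emph{braided powers} of $a^i_i$ are $(a^i_i)^{[0]}=1$, $(a^i_i)^{[1]}=a^i_i$ and
\begin{equation}\label{eq:power}
(a^i_i)^{[d]}=\sum_{u_1,\dots,u_{d-1}\ge i}\Big(\prod_{r\,:\,u_r>i}(1-q_i^{-2r})\Big)\,a^i_{u_1}a^{u_1}_{u_2}\cdots a^{u_{d-1}}_i.
\end{equation}
With all products taken in increasing order, put
\[
a^M=\prod_{i=1}^N\Big(\prod_{j\ne i}(a^i_j)^{m_{ij}}\Big)(a^i_i)^{[m_{ii}]}.
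\]

\smallskip\noindent\emph{The braid.} A word $\bx$ of real numbers can be brought to its weakly increasing rearrangement $\bx^\uparrow$ by repeatedly exchanging adjacent letters $x_b>x_{b+1}$. If the exchanges occur at positions $b_1,\dots,b_l$, in this order, put $S^\pm(\bx)=T_{b_l}^{\pm1}\cdots T_{b_1}^{\pm1}$.

Write $i_+=i+\frac12$. List the arrows of $M\in\mathcal M_k$ lexicographically, and replace $(i,j)$ by the letter $j$ if $j\le i$, and by the letter $i_+$ if $j>i$. Call this word $\bx_0$. For $i=1,\dots,N$, obtain $\bx_i$ from $\bx_{i-1}^\uparrow$ by replacing the block of letters $i_+$ with the word $(i+1)^{m_{i,i+1}}\cdots N^{m_{iN}}$. Put
\[
\beta_M=S^+(\bx_N)\cdots S^+(\bx_1)\,S^-(\bx_0).
\]
Let $\Omega_{i,\mu}\in H_\mu$ be the idempotent of the character $T_a\mapsto q_i$. Let $\Omega_M\in H_k$ be the product of $\Omega_{1,\mu_1},\dots,\Omega_{N,\mu_N}$, placed on consecutive blocks of strands.

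\smallskip\noindent\emph{The scalar.} Put $d_i=m_{ii}$, $e_i=\sum_{j>i}m_{ij}$, $p_i=\sum_{j\ge i}m_{ji}$, and
\begin{gather*}
\kappa_M=\prod_{i=1}^N w_i^{\,p_i+e_i}\,q_i^{\gamma_i}\,\frac{[\mu_i]_i!}{\prod_j[m_{ij}]_i!},\\
\gamma_i=\binom{d_i}2+e_i(d_i+e_i-2)-\binom{\mu_i}2-\binom{p_i}2+\sum_{j\ge i}\binom{m_{ji}}2.
\end{gather*}

\begin{Theorem}[see Proposition \ref{prp:PBW}, Theorem \ref{thm:formula} and Proposition \ref{prp:integral}]\label{main-thm}
The monomials $a^M$, for $M$ admissible, form a basis of $\REA$. For every partition $\lambda\vdash k$ we have
\begin{equation}\label{eq:main}
s_\lambda=\sum_{M\in\mathcal M_k}\kappa_M\cdot\chi^\lambda(\Omega_M\beta_M)\cdot a^M,
\end{equation}
and all the coefficients lie in $\mathbb Z[q,q^{-1}]$.
\end{Theorem}

For $N_1=0$, this specializes to \eqref{eq:classical} at $q=1$, and to \eqref{eq:JW} at $\lambda=(1^k)$; see Corollary \ref{cor:JW}.

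\begin{Example}
Let $N=N_0=3$ and $k=3$. For the matrix of a permutation $\sigma$ we have $\Omega_M=1$, and:
\[
\begin{array}{c|cccccc}
\sigma&123&132&213&321&231&312\\ \hline
\beta_M&1&T_2^{-1}&T_1^{-1}&T_2T_1^{-1}T_2^{-1}&T_1^{-1}T_2^{-1}&T_2T_1^{-1}\\
\kappa_M&q^{-12}&q^{-11}&q^{-11}&q^{-9}&q^{-10}&q^{-9}
\end{array}
\]
Setting $T_a=-q^{-1}$ gives the six coefficients of $c_3$. The two-dimensional character gives
\begin{align*}
s_{(2,1)}={}&2q^{-12}a^1_1a^2_2a^3_3-\hbar\big(q^{-11}a^1_1a^2_3a^3_2+q^{-11}a^1_2a^2_1a^3_3+q^{-9}a^1_3a^2_2a^3_1\big)\\
&-q^{-10}a^1_2a^2_3a^3_1-q^{-9}(1+\hbar^2)\,a^1_3a^2_1a^3_2\\
&+\sum_{i<j}\Big(q^{-4i-2j}(a^i_i)^{[2]}a^j_j+q^{-2i-4j}a^i_i(a^j_j)^{[2]}
-q^{-6i}a^i_ja^i_ia^j_i-q^{-4i-2j}a^i_ja^j_ia^j_j\Big).
\end{align*}
\end{Example}

\begin{Remark}
If every row sum of $M$ is at most one, as in \eqref{eq:JW}, then $a^M$ is an ordinary lexicographic monomial. For general $\lambda$ we do not give a closed formula in the basis of ordinary monomials. In that basis no formula with one braid per monomial exists. Indeed, for $N=N_0=2$ the coefficients of $a^1_2a^2_1$ in $s_{(2)}$ and $s_{(1,1)}$ become $q^{-4}$ and $-q^{-4}$, whereas the two characters of $H_2$ have ratio $(-q^2)^l\neq-1$ on $T_1^l$.
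\end{Remark}

\subsection{Relations to other works}
Gurevich, Pyatov and Saponov \cite{GPS1,GPS2} studied the $s_\lambda$ for general Hecke symmetries, and proved that they multiply by the Littlewood-Richardson rule. The $s_\lambda$ are specializations of the $q$-immanants of Jing, Liu and Molev \cite{JLM}. Recently Li, Liu and Zhang \cite{LLZ} proved that those with $\lambda_{N_0+1}\le N_1$ form a basis of the center of the REA of $U_q(\mathfrak{gl}_{N_0|N_1})$. These works describe $s_\lambda$ by traces and eigenvalues. Flor\'e \cite{F} gave Cauchy-Binet formulas for the multiparameter $c_k$, in the generators of a larger algebra containing the REA.

For the FRT algebra, quantum immanants with Hecke characters as coefficients were studied by Konvalinka and Skandera \cite{KSk} and by Jing, Liu and Zhang \cite{JLZ}. Our starting point, Lemma \ref{lem:start}, is the twist of an FRT formula of this kind. The work lies in computing the effect of the twist.

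Two ingredients come from earlier papers. The plan of expanding one row at a time, while keeping the sum over the unused indices intact, is that of Jordan and White \cite{JW}. Our Section \ref{sec:cliques} is a Hecke algebra version of their expansion cliques. The braided powers are the twists of the powers of the diagonal FRT generators, and their expression as sums over closed paths is due, in other conventions, to Cooke and Laugwitz \cite{CL}. We include a short proof in our conventions.

\subsection{A master theorem, and the Cayley-Hamilton identity}
For one row or one column, the character in \eqref{eq:main} sees only the exponent sum $\wri(M)$ of $\beta_M$, which is counted in \eqref{eq:writhe}. For $N_1=0$ we obtain (Corollary \ref{cor:rowcol})
\begin{equation}\label{eq:macmahon}
\Big(\sum_{k=0}^N(-t)^kc_k\Big)^{-1}=\sum_{k\ge0}t^k\sum_{M\in\mathcal M_k}q^{\wri(M)}\kappa_M\,a^M.
\end{equation}
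This is an REA counterpart of the quantum MacMahon master theorem of Garoufalidis, L\^e and Zeilberger \cite{GLZ}. For $N=2$, the coefficient of $t^k$ is
\[
\sum_{r+2m+s=k}q^{-2r-4s-m(r+m+s+5)}\qbinom{r+m}{m}\qbinom{s+m}{m}\,(a^1_2)^m(a^1_1)^{[r]}(a^2_1)^m(a^2_2)^s.
\]

In the super case, shapes other than columns are needed even for the characteristic identity. The Cayley-Hamilton theorem of \cite[Theorem 10]{GPS1}, whose trace uses $qD$ in place of $D$, reads
\[
\sum_{k=0}^{N_0}\sum_{r=0}^{N_1}(-q^2)^k\,s_{\lambda(k,r)}\,A^{N-k-r}=0,\qquad \lambda(k,r)=\big((N_1+1)^k,\,N_1^{\,N_0-k},\,r\big).
\]
Theorem \ref{main-thm} makes all of its coefficients explicit, as \eqref{eq:JW} does when $N_1=0$.

\subsection{Outline of paper}
Section \ref{sec:prelim} collects facts about the Hecke algebra, the twist and quantum traces. In Section \ref{sec:rows} we prove a row expansion formula and deduce that the $a^M$ form a basis. In Section \ref{sec:cliques} we define clique sums and show how to remove one row from them. In Section \ref{sec:formula} we iterate this to prove \eqref{eq:main}, and derive its consequences.

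\section{Preliminaries}\label{sec:prelim}

Words $\bx$ in the letters $1,\dots,N$ index the basis $\ket\bx$ of $V^{\otimes n}$ and the dual basis $\bra\bx$. The matrix of each $T_a$ is symmetric and preserves the multiset of letters. An operator on $V^{\otimes l}$, with $l\le n$, acts on the first $l$ factors of $V^{\otimes n}$.

\subsection{The finite Hecke algebra}
The algebra $H_n$ is defined by the braid relations and $T_a-T_a^{-1}=\hbar$. It has the basis $T_\sigma$, $\sigma\in\mathfrak S_n$. Let $\sh:H_{n-1}\to H_n$ be the shift $T_a\mapsto T_{a+1}$. For $1\le c\le n$ put
\[
C_c=T_1\cdots T_{c-1},\qquad K_c=T_{n-1}\cdots T_c,\qquad K_c^*=T_c\cdots T_{n-1},
\]
so that $C_n=C_cK_c^*$. The braid relations give
\begin{equation}\label{eq:C}
C_cT_a=T_{a+1}C_c\quad(a\le c-2),\qquad C_cT_a=T_aC_c\quad(a>c).
\end{equation}
In particular $\sh(x)=C_nxC_n^{-1}$ for $x\in H_{n-1}$.

The functional $\tau(T_\sigma)=\delta_{\sigma,1}$ is a trace, for which $\{T_\sigma\}$ and $\{T_{\sigma^{-1}}\}$ are dual bases \cite[Section 8.1]{GP}. For a linear functional $\varphi$ on $H_n$, put
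\[
\widehat\varphi=\sum_{\sigma\in\mathfrak S_n}\varphi(T_{\sigma^{-1}})\,T_\sigma .
\]
This is the unique element with $\tau(\widehat\varphi x)=\varphi(x)$ for all $x$. Hence
\begin{equation}\label{eq:hat}
\text{if }\psi(x)=\varphi(xg)\text{ for all }x,\text{ then }\widehat\psi=g\,\widehat\varphi.
\end{equation}

\begin{Lemma}\label{lem:cosets}
Define functionals on $H_{n-1}$ by $\varphi_c(x)=\varphi(C_c^{-1}\sh(x))=\varphi(K_c^*xC_n^{-1})$. Then $C_n^{-1}\widehat\varphi=\sum_{c=1}^n\widehat{\varphi_c}\,K_c$.
\end{Lemma}

\begin{proof}
By \eqref{eq:hat}, $C_n^{-1}\widehat\varphi=\sum_\sigma\varphi(T_{\sigma^{-1}}C_n^{-1})T_\sigma$. Each $T_\sigma$ is uniquely of the form $T_\rho K_c$ with $\rho\in\mathfrak S_{n-1}$, and then $T_{\sigma^{-1}}=K_c^*T_{\rho^{-1}}$.
\end{proof}

\subsection{Sorting braids}
Suppose that $\by$ is obtained from $\bx$ by exchanges of adjacent letters $x_b>x_{b+1}$, at positions $b_1,\dots,b_l$. These exchanges form a reduced word for the unique permutation taking $\bx$ to $\by$ that keeps equal letters in order. So
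\[
S^\pm(\bx\to\by)=T_{b_l}^{\pm1}\cdots T_{b_1}^{\pm1}
\]
is well defined, and $S^\pm(\bx)=S^\pm(\bx\to\bx^\uparrow)$. We use four properties.
\begin{enumerate}
\item[(S1)] $S^\pm(\by\to\bz)\,S^\pm(\bx\to\by)=S^\pm(\bx\to\bz)$.
\item[(S2)] For words in $1,\dots,N$, we have $\bra\bx=\bra\by S^+(\bx\to\by)$.
\item[(S3)] If a sorting braid $S$ carries positions $a,a+1$ to $b,b+1$, then $ST_a=T_bS$.
\item[(S4)] If exactly $c-1$ letters of $\bx$ are less than $y$, then $S^-(y\bx)=C_c^{-1}\sh(S^-(\bx))$.
\end{enumerate}
The first two follow from the definitions. In (S3), the two sides lift two reduced words of one permutation (for $S^-$, use $T_a^{-1}$ and $T_b^{-1}$). For (S4), sort $\bx$ first and then move $y$.

We also need the braid identity
\begin{equation}\label{eq:twist}
(C_{l+e})^e=S^+(2^l1^e)\cdot\sh^l\big((C_e)^e\big).
\end{equation}
On the left, the last $e$ strands move to the front one after another, passing over the other $l$ strands. They may therefore make their crossings with each other first, and then move as a block. This is the right side.

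\subsection{The twist construction}\label{sec:twist}
For $0\le\nu\le n$ put
\[
\bA_n=A_{\overline1}\cdots A_{\overline n},\qquad B_{\nu,n}=A_{\overline{\nu+1}}\cdots A_{\overline n},
\]
so that $\bA_n=\bA_\nu B_{\nu,n}$. By the braid relations, $A_{\overline j}$ commutes with $T_a$ for $a\ne j-1,j$. Hence $C_nA_{\overline j}C_n^{-1}=A_{\overline{j+1}}$ for $j<n$. By the reflection equation, $A_{\overline j}A_{\overline{j+1}}$ commutes with $T_j$ \cite[Lemma 4]{GPS1}. Therefore
\begin{equation}\label{eq:B}
B_{\nu,n}T_a=T_aB_{\nu,n}\quad(a\ne\nu,\ a<n),\qquad B_{\nu,n}=C_nB_{\nu-1,n-1}C_n^{-1}\quad(\nu\ge1).
\end{equation}
In particular, $\bA_n$ commutes with $H_n$.

Majid's twist, or transmutation, is a graded linear isomorphism from the FRT algebra to the REA; see \cite[Section 7.4]{M} and \cite[Section 10.3]{KS}. It shows that the entries of $\bA_n$ span the degree $n$ part $\REA_n$, and that $\dim\REA_n=\dim\End_{H_n}(V^{\otimes n})$. We use this only in Proposition \ref{prp:PBW}.

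\subsection{Quantum traces}
Let $W^i_l$ be the set of weakly increasing words of length $l$ in the letters $i+1,\dots,N$. If such a word $\bu$ contains each letter $u$ exactly $g_u$ times, put
\[
w(\bu)=\prod_u\frac{w_u^{g_u}}{q_u^{\binom{g_u}2}\,[g_u]_u!}.
\]

\begin{Lemma}\label{lem:trace}
For $i\geq 0$ and $n\ge1$, we have the identity of operators on $V^{\otimes n}$
\begin{equation}\label{eq:peel}
\sum_{\bu\in W^i_n}w(\bu)\sum_{c=1}^nK_c\ket\bu\bra\bu K_c^*=\sum_{\bv\in W^i_{n-1}}\sum_{u>i}w(\bv)\,w_u\,\ket{\bv u}\bra{\bv u}.
\end{equation}
For $x,y>i\ge1$, we have
\begin{equation}\label{eq:curl}
\sum_{u>i}w_u\bra{xu}T\ket{yu}=\delta_{xy}\,q_i^{-1}w_i.
\end{equation}
\end{Lemma}

\begin{proof}
Let $u$ occur $g$ times in $\bu$, and let $\bv$ be $\bu$ with one $u$ deleted. As $c$ runs over the positions of $u$, we get $K_c\ket\bu=q_u^r\ket{\bv u}$ with $r=g-1,\dots,0$, and likewise for $\bra\bu K_c^*$. Since $w(\bu)\sum_{r<g}q_u^{2r}=w(\bv)w_u$, this proves \eqref{eq:peel}.

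The sum \eqref{eq:curl} equals $\delta_{xy}(q_xw_x+\hbar\sum_{i<u<x}w_u)$. It telescopes, because $\hbar=q_u-q_u^{-1}$ and $q_u^{-1}w_u=q_{u+1}w_{u+1}$.
\end{proof}

\begin{Lemma}\label{lem:start}
For $\lambda\vdash k$, we have $s_\lambda=\sum_{\bu\in W^0_k}w(\bu)\,\bra\bu\bA_k\widehat{\chi^\lambda}\ket\bu$.
\end{Lemma}

\begin{proof}
Iterating \eqref{eq:peel} gives $D^{\otimes k}=\sum_{\bu}w(\bu)\sum_\sigma T_\sigma\ket\bu\bra\bu T_{\sigma^{-1}}$. Since $\bA_k$ commutes with $H_k$, it remains to see that $z=\sum_\sigma T_{\sigma^{-1}}E_\lambda T_\sigma$ equals $\widehat{\chi^\lambda}$. By duality of the bases, $\tau(zx)$ is the trace of the operator $y\mapsto E_\lambda yx$ on $H_k$. This is the trace of $x$ on the irreducible right module $E_\lambda H_k$, namely $\chi^\lambda(x)$.
\end{proof}

\section{Row expansion and the PBW basis}\label{sec:rows}

\subsection{Braided powers}

\begin{Lemma}[cf.\ \cite{CL}]\label{lem:power}
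We have $\bra{i^d}\bA_d\ket{i^d}=(a^i_i)^{[d]}$.
\end{Lemma}

\begin{proof}
Put $f_d(j)=\bra{i^d}\bA_d\ket{j\,i^{d-1}}$, so that $f_1(j)=a^i_j$. Let $d\ge2$ and $G=T_{d-1}\cdots T_1$. Then $\bA_d=G^{-1}\bA_dG=G^{-1}\bA_{d-1}GA_1$, so
\[
f_d(j)=q_i^{1-d}\sum_u\bra{i^d}\bA_{d-1}G\ket{u\,i^{d-1}}\,a^u_j.
\]
Only the part of $G\ket{u\,i^{d-1}}$ with last letter $i$ contributes. This part is zero for $u<i$, and is $q_i^{d-1}\ket{i^d}$ for $u=i$. For $u>i$ it is
\[
\hbar\sum_{b=0}^{d-2}q_i^{d-2-b}\ket{i^b\,u\,i^{d-1-b}}.
\]
In the last case $\bra{i^{d-1}}\bA_{d-1}\ket{i^bu\,i^{d-2-b}}=q_i^{-b}f_{d-1}(u)$, since $\bA_{d-1}$ commutes with $H_{d-1}$. Summing over $b$ gives
\[
f_d(j)=f_{d-1}(i)\,a^i_j+(1-q_i^{-2(d-1)})\sum_{u>i}f_{d-1}(u)\,a^u_j.
\]
Iterating this recursion gives \eqref{eq:power}.
\end{proof}

\subsection{The row expansion formula}\label{sec:rowexp}
Fix $i$. A \emph{row} is a vector $\bm=(m_1,\dots,m_N)$ of non-negative integers with $m_j\le1$ whenever $q_j\ne q_i$. For a row, put
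\[
\mu=\sum_jm_j,\quad d=m_i,\quad e=\sum_{j>i}m_j,\quad \bj_\le=1^{m_1}\cdots i^{m_i},\quad \bj_>=(i+1)^{m_{i+1}}\cdots N^{m_N},
\]
and $\bj=\bj_\le\bj_>$. Put also
\[
a_i^\bm=\Big(\prod_{j\ne i}(a^i_j)^{m_j}\Big)(a^i_i)^{[d]},\qquad
\rho_i(\bm)=q_i^{\binom d2+de-\binom\mu2}\frac{[\mu]_i!}{\prod_j[m_j]_i!}.
\]

\begin{Proposition}\label{prp:row}
Summing over the rows $\bm$ with total $\mu$, we have
\[
\bra{i^\mu}\bA_\mu=\sum_\bm\rho_i(\bm)\,a_i^\bm\,\bra\bj\Omega_{i,\mu}.
\]
\end{Proposition}

\begin{proof}
Write $\Omega=\Omega_{i,\mu}$ and $F(\bl)=\bra{i^\mu}\bA_\mu\ket\bl$. Each $T_a$ acts on $\bra{i^\mu}\bA_\mu$ by $q_i$. Hence
\[
\bra{i^\mu}\bA_\mu=\sum_\bl F(\bl)\bra\bl\Omega.
\]
If $\bl^\uparrow=\bj$ and $\bl$ has $\inv(\bl)$ inversions, then (S2) and its transpose give $\bra\bl\Omega=q_i^{\inv(\bl)}\bra\bj\Omega$ and $F(\bl)=q_i^{\inv(\bl)}F(\bj)$. If $\bj$ repeats a letter $j$ with $q_j\ne q_i$, then $F(\bj)=0$. Otherwise $\bj$ comes from a row $\bm$, and the coefficient of $\bra\bj\Omega$ is
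\[
F(\bj)\sum_{\bl^\uparrow=\bj}q_i^{2\inv(\bl)}=F(\bj)\,q_i^{I}\,\frac{[\mu]_i!}{\prod_j[m_j]_i!},\qquad I=\sum_{j<j'}m_jm_{j'}.
\]
Let $\bl_0$ consist of $i^d$ followed by the other letters of $\bj$ in decreasing order. It has $I-de$ inversions, so $q_i^IF(\bj)=q_i^{de}F(\bl_0)$.

By \eqref{eq:B}, $\bA_\mu=C_\mu^{-1}\bA_\mu C_\mu=C_\mu^{-1}A_1C_\mu\bA_{\mu-1}$. For $l\ne i$, the part of $\bra{j\,i^{\mu-1}}C_\mu$ with last letter $l$ is $\delta_{jl}\bra{i^{\mu-1}l}$. Therefore
\[
\bra{i^\mu}\bA_\mu\ket{\bl'\,l}=q_i^{1-\mu}\,a^i_l\,\bra{i^{\mu-1}}\bA_{\mu-1}\ket{\bl'}\qquad(l\ne i).
\]
Applying this $\mu-d$ times, and then Lemma \ref{lem:power}, gives $F(\bl_0)=q_i^{\binom d2-\binom\mu2}a_i^\bm$.
\end{proof}

\subsection{The PBW basis}

\begin{Proposition}\label{prp:PBW}
The $a^M$, for $M$ admissible, form a basis of $\REA$.
\end{Proposition}

\begin{proof}
The $H_n$-module $V^{\otimes n}$ is a sum of modules induced from one-dimensional characters of Young subalgebras. It deforms the $\mathfrak S_n$-module $(\mathbb C^{N_0|N_1})^{\otimes n}$. By Section \ref{sec:twist}, $\dim\REA_n$ is therefore the dimension of the $n$th supersymmetric power of $\End(\mathbb C^{N_0|N_1})$. This is the number of admissible matrices with total $n$. So it suffices to show that the $a^M$ span.

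We claim that if all letters of $\bt$ are at least $i$, then the entries of $\bra\bt\bA_n$ are combinations of those $a^M$ for which $M$ vanishes above row $i$. We use descending induction on $i$, the case $i=N+1$ being trivial. By (S2) we may assume $\bt=i^\mu\bt'$, with all letters of $\bt'$ greater than $i$. By Proposition \ref{prp:row} and \eqref{eq:B}, $\bra\bt\bA_n$ is a combination of terms
\[
a_i^\bm\,\bra{\bl\,\bt'}\,G\,\bA_{n-\mu}\,G^{-1},\qquad G=C_nC_{n-1}\cdots C_{n-\mu+1},
\]
with $\bl$ of length $\mu$. Every word occurring in $\bra{xy}T$ begins with a letter at least $y$. Hence every word occurring in $\bra\bx C_c$ has $r$th letter at least $x_{r+1}$, for $r<c$. It follows that in every word of $\bra{\bl\,\bt'}G$, the first $n-\mu$ letters exceed $i$. The induction hypothesis now applies.
\end{proof}

\section{Expansion cliques}\label{sec:cliques}

Once the first $i$ rows have been extracted from $s_\lambda$, some row and column indices are fixed, and a trace remains over the rest. The following sums record this situation.

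\begin{Definition}
Let $0\le i\le N$ and $0\le\nu\le h\le n$. Let $\xi\in(V^{\otimes h})^*$, let $\bs=s_1\cdots s_h$ be a weakly increasing word in the letters $1,\dots,i$, and let $\varphi$ be a functional on $H_n$. The \emph{clique sum} is
\[
Z^i_\nu(\xi,\bs,\varphi)=\sum_{\bu\in W^i_{n-h}}w(\bu)\,\big(\xi\otimes\bra\bu\big)\,B_{\nu,n}\,\widehat\varphi\,\ket{\bs\,\bu}.
\]
When $\xi=\bra\bt$ we write $\bt$ in its place. We say that $\varphi$ is \emph{adapted} to $\bs$ if, for all $x\in H_n$,
\begin{enumerate}
\item[(A1)] $\varphi(T_ax)=\varphi(xT_a)$ for $h<a<n$, and
\item[(A2)] $\varphi(T_ax)=q_{s_a}\varphi(x)$ whenever $a<h$ and $s_a=s_{a+1}$.
\end{enumerate}
\end{Definition}

Lemma \ref{lem:start} says that $s_\lambda=Z^0_0(\emptyset,\emptyset,\chi^\lambda)$. The trace $\chi^\lambda$ is adapted to the empty word.

\subsection{Removing one strand}

\begin{Lemma}\label{lem:strand}
Let $i,\nu\ge1$, and let $\varphi$ be adapted to $\bs$.
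\begin{enumerate}
\item[(a)] Let $\xi=\bra{j\,\bt}$, where $j\le i$ and no letter of $\bt$ is less than $j$. Let $j$ occur $f$ times in $\bt$ and $g$ times in $\bs$. If $g=0$, the clique sum vanishes. Otherwise let $b$ be the first position of $j$ in $\bs$, and let $\bs'$ be $\bs$ with that letter deleted. Then $\varphi_b$ is adapted to $\bs'$, and
\[
Z^i_\nu(j\bt,\bs,\varphi)=q_j^f\,[g]_j\,Z^i_{\nu-1}(\bt,\bs',\varphi_b).
\]
\item[(b)] Let $\xi$ be a combination of words in letters greater than $i$. If $n=h$, the clique sum vanishes. Otherwise $\varphi_{h+1}$ is adapted to $\bs$, and
\[
Z^i_\nu(\xi,\bs,\varphi)=q_i^{-1}w_i\,Z^i_{\nu-1}(\xi C_h,\bs,\varphi_{h+1}).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $B'=B_{\nu-1,n-1}$. By \eqref{eq:B} and Lemma \ref{lem:cosets},
\begin{equation}\label{eq:expand}
Z^i_\nu(\xi,\bs,\varphi)=\sum_{\bu}w(\bu)\sum_{c=1}^n\big(\xi\otimes\bra\bu\big)\,C_n\,B'\widehat{\varphi_c}\,K_c\ket{\bs\bu}.
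\end{equation}
The word $\bs\bu$ is weakly increasing, so up to a scalar $K_c$ moves its $c$th letter to the end. The operator $B'\widehat{\varphi_c}$ does not act on the last tensor factor.

(a) We have $\bra{j\bt\bu}C_n=q_j^f\bra{\bt\bu j}$. So only the positions $c=b+r$ with $0\le r<g$ contribute. For these, $K_c\ket{\bs\bu}=q_j^{g-1-r}\ket{\bs'\bu j}$. Also $C_c^{-1}=T_{c-1}^{-1}\cdots T_b^{-1}C_b^{-1}$, so (A2) gives $\varphi_c=q_j^{-r}\varphi_b$. The formula follows from $\sum_rq_j^{g-1-2r}=[g]_j$.

(b) All letters occurring in $(\xi\otimes\bra\bu)C_n$ exceed $i$, so only the positions $c>h$ contribute. For these put $J_c=T_{c-1}\cdots T_{n-2}$, so that $K_c^*C_n=C_nJ_c$. By (A1),
\[
\varphi_c(x)=\varphi(K_c^*xC_n^{-1})=\varphi(xC_n^{-1}K_c^*)=\varphi_n(xJ_c).
\]
Hence $\widehat{\varphi_c}=J_c\widehat{\varphi_n}$. Since $c-1\ge h\ge\nu$, the element $J_c$ commutes with $B'$. Thus
\[
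C_nB'\widehat{\varphi_c}K_c=K_c^*\,(C_nB'\widehat{\varphi_n})\,K_c.
\]
Applying \eqref{eq:peel} to the last $n-h$ tensor factors turns \eqref{eq:expand} into
\[
\sum_{\bv\in W^i_{n-h-1}}w(\bv)\sum_{u>i}w_u\,\big(\xi\otimes\bra{\bv u}\big)\,C_{n-1}T_{n-1}\,B'\widehat{\varphi_n}\,\ket{\bs\bv u}.
\]
All letters occurring in $(\xi\otimes\bra\bv)C_{n-1}$ exceed $i$. So by \eqref{eq:curl}, the sum over $u$ replaces $T_{n-1}$ by $q_i^{-1}w_i$. Finally $C_{n-1}=C_hJ_{h+1}$ and $J_{h+1}B'\widehat{\varphi_n}=B'\widehat{\varphi_{h+1}}$. This proves the formula.

It remains to check adaptedness. Let $c=b$ in case (a) and $c=h+1$ in case (b). By \eqref{eq:C},
\[
\varphi_c(T_ax)=\begin{cases}\varphi\big(T_a\,C_c^{-1}\sh(x)\big)&a\le c-2,\\ \varphi\big(T_{a+1}\,C_c^{-1}\sh(x)\big)&a\ge c.\end{cases}
\]
In both cases (A1) for $\varphi_c$ involves only $a\ge c$, and it follows from (A1) for $\varphi$. Likewise (A2) follows from (A2) for $\varphi$, because it never involves $a=c-1$. In case (b) this is clear, and in case (a) it holds because $s_{b-1}<s_b\le s_{b+1}$.
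\end{proof}

\subsection{Removing one row}
Let $1\le i\le N$. Let $\bt$ be a word in the letters $i,\dots,N$, and $\bs$ a weakly increasing word in the letters $1,\dots,i-1$, both of length $h$. Let $i$ occur $r$ times in $\bt$, and let $\bt'$ be $\bt$ with these letters deleted. Let $\varphi$ be a functional on $H_n$ adapted to $\bs$.

In the notation of Section \ref{sec:rowexp}, call a pair $(p,\bm)$ of an integer $p\ge0$ and a row \emph{allowed} if
\[
\mu=r+p,\qquad p+e\le n-h,\qquad \bj_\le\text{ is a subword of }\bs\, i^p.
\]
For an allowed pair, let $\bs^*$ be $\bs\,i^p$ with the letters of $\bj_\le$ deleted, and let $g_j$ be the multiplicity of $j$ in $\bs\,i^p$. Put
\begin{gather*}
L=S^-\big(\bj_\le\, i_+^e\,\bs^*\big),\qquad R=S^+\big(\bt\, i^p\,i_+^e\to i^\mu\, i_+^e\,\bt'\big),\\
\varphi^*(x)=\varphi\big(L\,\sh^\mu(x)\,\Omega_{i,\mu}\,R\big)\qquad(x\in H_{n-\mu}),\\
\theta=w(i^p)\,\rho_i(\bm)\,w_i^e\,q_i^{e(e-2)}\prod_{j\le i}q_j^{\binom{m_j}2}\frac{[g_j]_j!}{[g_j-m_j]_j!}.
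\end{gather*}

\begin{Proposition}\label{prp:step}
Each $\varphi^*$ is adapted to $\bs^*$, and
\[
Z^{i-1}_0(\bt,\bs,\varphi)=\sum_{(p,\bm)\text{ allowed}}\theta\cdot a_i^\bm\cdot Z^i_0(\bj_>\bt',\bs^*,\varphi^*).
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: extracting the row.} Write each word of $W^{i-1}_{n-h}$ as $i^p\bu$ with $\bu\in W^i_{n-h-p}$. Its weight is $w(i^p)w(\bu)$. Put $\mu=r+p$, $\Omega=\Omega_{i,\mu}$ and $U=S^+(\bt\,i^p\to i^\mu\bt')$. By (S2), \eqref{eq:B} and Proposition \ref{prp:row},
\[
\bra{\bt\,i^p\bu}\bA_n=\bra{i^\mu\bt'\bu}\bA_\mu B_{\mu,n}U=\sum_\bm\rho_i(\bm)\,a_i^\bm\,\bra{\bj\,\bt'\bu}B_{\mu,n}\,\Omega U.
\]
Put $\varphi^\circ(x)=\varphi(x\Omega U)$. By \eqref{eq:hat},
\[
Z^{i-1}_0(\bt,\bs,\varphi)=\sum_{p,\bm}w(i^p)\,\rho_i(\bm)\,a_i^\bm\,Z^i_\mu(\bj\,\bt',\bs\,i^p,\varphi^\circ).
\]
The functional $\varphi^\circ$ is adapted to $\bs\,i^p$. Indeed, (A1) holds because $\Omega U\in H_{h+p}$, and (A2) for $a<h$ is inherited from $\varphi$. For $h<a<h+p$, (S3) gives $UT_a=T_{a-h+r}U$ with $a-h+r<\mu$. So (A1) for $\varphi$ gives
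\[
\varphi^\circ(T_ax)=\varphi(x\Omega UT_a)=q_i\varphi^\circ(x).
\]

\emph{Step 2: removing $\mu$ strands.} Apply Lemma \ref{lem:strand}(a) to each letter of $\bj_\le$, from left to right. Then apply Lemma \ref{lem:strand}(b) $e$ times. The result is zero unless $(p,\bm)$ is allowed. For an allowed pair, with $l=h-r$ the length of $\bt'$, we obtain
\[
Z^i_\mu(\bj\,\bt',\bs\,i^p,\varphi^\circ)=(q_i^{-1}w_i)^e\prod_{j\le i}q_j^{\binom{m_j}2}\frac{[g_j]_j!}{[g_j-m_j]_j!}\cdot Z^i_0\big(\bra{\bj_>\bt'}(C_{l+e})^e,\bs^*,\psi\big).
\]
Here $\psi$ is adapted to $\bs^*$, and has the form
\[
\psi(x)=\varphi^\circ\big(C_{c_1}^{-1}\sh(C_{c_2}^{-1})\cdots\sh^{\mu-1}(C_{c_\mu}^{-1})\,\sh^\mu(x)\big).
\]
In both parts of the lemma, $c_a-1$ is the number of letters of $\bj_\le i_+^e\bs^*$ that follow its $a$th letter and are smaller than it. So (S4) gives $\psi(x)=\varphi^\circ(L\sh^\mu(x))$.

\emph{Step 3: absorbing a twist.} The braid $(C_{l+e})^e$ commutes with $\bA_{n-\mu}$. By \eqref{eq:hat}, we may delete it from the covector if we replace $\psi$ by $x\mapsto\psi(x(C_{l+e})^e)$. We claim that
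\begin{equation}\label{eq:absorb}
\psi(xT_{l+b})=q_i\psi(x)\qquad(1\le b<e).
\end{equation}
Since $\mu+l=h+p$, we have $\sh^\mu(T_{l+b})=T_{h+p+b}$. By (A1) for $\varphi^\circ$, this factor may be moved around to the left of $L$. The braid $L$ carries the block $i_+^e$ from positions $\mu-e+1,\dots,\mu$ to positions $h+p+1,\dots,h+p+e$. So $T_{h+p+b}L=LT_{\mu-e+b}$ by (S3). The factor $T_{\mu-e+b}$ commutes with $\sh^\mu(x)$ and acts on $\Omega$ by $q_i$. This proves \eqref{eq:absorb}.

Put $\Sigma=S^+(2^l1^e)$. By \eqref{eq:twist} and \eqref{eq:absorb},
\[
\psi\big(x(C_{l+e})^e\big)=q_i^{e(e-1)}\psi(x\Sigma).
\]
Now $\sh^\mu(\Sigma)$ commutes with $\Omega$, and $\sh^\mu(\Sigma)U=R$ by (S1). Hence $\psi(x\Sigma)=\varphi^*(x)$. This functional is adapted to $\bs^*$, because $\Sigma\in H_{l+e}$ and $\bs^*$ has length $l+e$. The scalars from the three steps multiply to $\theta$.
\end{proof}

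\section{The formula for the invariants $s_\lambda$}\label{sec:formula}

\subsection{Proof of the formula}

\begin{Theorem}\label{thm:formula}
Formula \eqref{eq:main} holds for every $\lambda\vdash k$.
\end{Theorem}

\begin{proof}
Start from $s_\lambda=Z^0_0(\emptyset,\emptyset,\chi^\lambda)$ and apply Proposition \ref{prp:step} for $i=1,\dots,N$. A term of the result is a sequence of allowed pairs. Its rows form an admissible matrix $M$, and its monomial is $a^M$. Let $\bt_i,\bs_i$ be the words entering step $i$. The word $\bt_i$ contains each $j\ge i$ exactly $\sum_{a<i}m_{aj}$ times.

\emph{The index set.} The word $\bt_{N+1}$ is empty, and hence so is $\bs_{N+1}$. The last clique sum $Z^N_0(\emptyset,\emptyset,\varphi)$ vanishes unless no strands remain, that is, unless $M$ has total $k$. In that case it equals $\varphi(1)$. Since $\bs_{N+1}$ is empty, the $p$ letters $i$ inserted at step $i$ are all eventually deleted. Thus $p=\sum_{a\ge i}m_{ai}=p_i$. The condition $\mu=r+p$ now says that row $i$ and column $i$ of $M$ have the same sum. So $M\in\mathcal M_k$, and $M$ determines the term.

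Conversely, let $M\in\mathcal M_k$, and at step $i$ choose $p_i$ and the $i$th row of $M$. Then $\mu=r+p$. The word $\bs_i\,i^{p_i}$ contains each $j\le i$ exactly $\sum_{a\ge i}m_{aj}$ times, so it contains $\bj_\le$. Finally, $n-h$ is the number of arrows with both ends at least $i$, which is at least $p_i+e_i$. So every pair is allowed.

\emph{The scalar.} For fixed $j$, the quotients $[g_j]_j!/[g_j-m_{ij}]_j!$ from the steps $i\ge j$ multiply to $[p_j]_j!$. This cancels the factorial in $w(j^{p_j})$. The remaining factors of the $N$ scalars $\theta$ multiply to $\kappa_M$.

\emph{The braid.} Let $L_i,R_i,\Omega_i$ be the elements $L,R,\Omega_{i,\mu_i}$ of step $i$, shifted by $\mu_1+\dots+\mu_{i-1}$. Since $\Omega_i$ commutes with $R_j$ for $j>i$, the final value is
\[
\varphi(1)=\chi^\lambda(L_1\cdots L_N\,\Omega_NR_N\cdots\Omega_1R_1)=\chi^\lambda(\Omega_M\,R_N\cdots R_1\,L_1\cdots L_N).
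\]
Row $i$ contributes $\bj_\le i_+^{e_i}$ to the word $\bx_0$. The later rows contribute a word whose increasing rearrangement is $\bs_{i+1}$ followed by letters at least $i+1$. Sorting $\bx_0$ one row at a time, from the last row to the first, we obtain $L_1\cdots L_N=S^-(\bx_0)$ from (S1).

For the other product, define for $1\le i\le N+1$
\[
\by_i=i^{p_i}\,i_+^{e_i}\cdots N^{p_N}N_+^{e_N},\qquad \mathbf f_i=1^{\mu_1}\cdots(i-1)^{\mu_{i-1}},\qquad \bz_i=\mathbf f_i\,\bt_i\,\by_i.
\]
Then $\bz_1=\bx_0^\uparrow$, and $\bz_{N+1}$ is weakly increasing. Suppose inductively that $\bz_i^\uparrow=\bx_{i-1}^\uparrow$, and put $\bv=\bt_i'\,\by_{i+1}$. All letters of $\bv$ are at least $i+1$, so
\begin{gather*}
R_i=S^+(\bz_i\to\mathbf f_{i+1}\,i_+^{e_i}\,\bv),\qquad \bz_i^\uparrow=\mathbf f_{i+1}\,i_+^{e_i}\,\bv^\uparrow,\\
\bx_i=\mathbf f_{i+1}\,\bj_>\bv^\uparrow,\qquad \bz_{i+1}=\mathbf f_{i+1}\,\bj_>\bv.
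\end{gather*}
In particular $\bz_{i+1}^\uparrow=\bx_i^\uparrow$, and the induction continues. Let $G$ be the positive braid sorting the suffix $\bv$. By (S1), $S^+(\bz_i)=GR_i$ and $S^+(\bz_{i+1})=S^+(\bx_i)G$. Hence
\[
R_i=S^+(\bz_{i+1})^{-1}\,S^+(\bx_i)\,S^+(\bz_i).
\]
The product telescopes to $R_N\cdots R_1=S^+(\bx_N)\cdots S^+(\bx_1)$. So $\varphi(1)=\chi^\lambda(\Omega_M\beta_M)$, as required.
\end{proof}

\begin{Proposition}\label{prp:integral}
Each coefficient $\kappa_M\chi^\lambda(\Omega_M\beta_M)$ lies in $\mathcal A=\mathbb Z[q,q^{-1}]$.
\end{Proposition}

\begin{proof}
Let $X$ be the product, over the $N$ blocks, of the sums $\sum_{\sigma\in\mathfrak S_{\mu_i}}q_i^{\ell(\sigma)}T_\sigma$. Let $P=\prod_{i,j}[m_{ij}]_i!$. Up to a unit of $\mathcal A$, the coefficient is $\chi^\lambda(X\beta_M)/P$. This is the trace of $X\beta_M/P$ on $\Omega_MY$, where $Y$ is the irreducible module. Let $Y_{\mathcal A}\subset Y$ be the $\mathcal A$-span of the vectors $T_\sigma y$, for a fixed $y\ne0$.

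In a complete sorting, adjacent equal letters stay adjacent. So $\beta_M$ carries the $m_{ij}$ copies of $(i,j)$ in parallel, from consecutive positions in block $i$ to consecutive positions in block $j$. If $m_{ij}\ge2$, then $q_i=q_j$. Thus by (S3), for $v\in\Omega_MY$, each generator exchanging two of these final positions acts on $\beta_Mv$ by $q_j$.

Factor $X$ along the Young subgroup generated by these exchanges. This shows that $X\beta_Mv\in P\,Y_{\mathcal A}$ for $v\in\Omega_MY\cap Y_{\mathcal A}$. So $X\beta_M/P$ preserves a finitely generated $\mathcal A$-module spanning $\Omega_MY$. Its trace is therefore integral over $\mathcal A$. The trace lies in $\mathbb Q(q)$, and $\mathcal A$ is integrally closed.
\end{proof}

This completes the proof of Theorem \ref{main-thm}.

\subsection{Rows and columns}
The positive crossings of $\beta_M$ are the inversions of $\bx_1,\dots,\bx_N$, and the negative ones are the inversions of $\bx_0$. So the exponent sum of $\beta_M$ is
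\begin{equation}\label{eq:writhe}
\wri(M)=n_1+n_2-n_3,
\end{equation}
where $n_1,n_2,n_3$ count the ordered pairs of arrows $(i,j),(i',j')$ satisfying, respectively,
\[
i<\min(i',j')<j;\qquad i'<i<j'<j;\qquad j'\le i<i'\ \text{ and }\ j'<j.
\]

\begin{Corollary}\label{cor:rowcol}
We have
\[
s_{(k)}=\sum_{\substack{M\in\mathcal M_k\\ \mu_i\le1\text{ for }i>N_0}}q^{\wri(M)}\kappa_M\,a^M,\qquad
s_{(1^k)}=\sum_{\substack{M\in\mathcal M_k\\ \mu_i\le1\text{ for }i\le N_0}}(-q)^{-\wri(M)}\kappa_M\,a^M.
\]
The series $\sum_kt^ks_{(k)}$ and $\sum_k(-t)^ks_{(1^k)}$ are mutually inverse. In particular \eqref{eq:macmahon} holds.
\end{Corollary}

\begin{proof}
The two characters send $T_a$ to $q$ and to $-q^{-1}$. Each takes the value $1$ on $\Omega_M$ under the stated condition, and $0$ otherwise. The series are inverse in the ring of symmetric functions. They are therefore inverse in $\REA$, since the $s_\lambda$ multiply by the Littlewood-Richardson rule \cite[Section 2.1]{GPS2}.
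\end{proof}

\begin{Corollary}[\cite{JW}]\label{cor:JW}
For $N_1=0$, the element $s_{(1^k)}$ is given by \eqref{eq:JW}.
\end{Corollary}

\begin{proof}
Here $M$ is the matrix of a permutation $\sigma$ of a $k$-element set $I$. Let $o_v$ be the number of arrows $(i,j)$ with $i<v<j$, and let $o=\sum_{v=1}^No_v$. Then $\sum_{i\in I}\min(i,\sigma(i))=\wt(I)-o-e(\sigma)$ and $\gamma_i=-e_i$. So $\kappa_M=q^{-2\wt(I)+2o+e(\sigma)}$, and it remains to show that $\wri(M)=2o-\ell(\sigma)$.

Adding an arrow $(v,v)$ with $v\notin I$ increases both $n_1$ and $n_3$ by $o_v$, and leaves $n_2$ unchanged. We may therefore assume $I=\{1,\dots,N\}$. There are then $o$ pairs of arrows with $i<j'<j$. Of these, $n_2$ have $i'<i$. The others are exactly the inversions of $\sigma$ not counted by $n_3$. Thus $\ell(\sigma)=n_3+o-n_2$, and we must show $n_1=o$.

We have $n_1=\sum_vo_v(p_v+e_v)$. Let $h_v$ count the arrows with $i<v\le j$, so that $h_v=o_v+1-p_v$ and $h_{v+1}=o_v+e_v$. Since $p_v,e_v\in\{0,1\}$,
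\[
n_1-o=\sum_vo_v(p_v+e_v-1)=\sum_v\left(\binom{h_{v+1}}2-\binom{h_v}2\right)=0.\qedhere
\]
\end{proof}

\subsection{Signs and multiparameters}\label{sec:multi}
Choose nonzero scalars $\zeta_{xy}$ for $x\neq y$, with $\zeta_{xy}\zeta_{yx}=1$. Define $T^\zeta$ by replacing $\ket{yx}$ with $\zeta_{xy}\ket{yx}$ in the definition of $T$. This is a twist in the sense of Reshetikhin \cite{R}. The standard Hecke symmetry of $\mathfrak{gl}_{N_0|N_1}$ has $\zeta_{xy}=-1$ for $x,y>N_0$, and $\zeta_{xy}=1$ otherwise. Define $\REA^\zeta$, and its elements $s_\lambda$ and $a^M$, by the formulas of Section \ref{sec:results} with $T^\zeta$ in place of $T$.

Let $\phi$ be the bicharacter of $\mathbb Z^N=\bigoplus\mathbb Z\epsilon_x$ with $\phi(\epsilon_x,\epsilon_y)=\zeta_{xy}$ for $x<y$, and $\phi(\epsilon_x,\epsilon_y)=1$ otherwise. For a word $f=a^{i_1}_{j_1}\cdots a^{i_l}_{j_l}$, put $\alpha_r=\epsilon_{i_r}-\epsilon_{j_r}$, $|f|=\sum_r\alpha_r$, and
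\[
\pi(f)=\prod_{r=1}^l\phi(\alpha_r,\ \epsilon_{i_r}+\alpha_1+\dots+\alpha_{r-1})^{-1}.
\]
Let $\pi_M$ be the value of $\pi$ on $\prod_i\prod_{j\ne i}(a^i_j)^{m_{ij}}$.

\begin{Corollary}
The $a^M$, for $M$ admissible, form a basis of $\REA^\zeta$, and in $\REA^\zeta$
\[
s_\lambda=\sum_{M\in\mathcal M_k}\pi_M\,\kappa_M\,\chi^\lambda(\Omega_M\beta_M)\,a^M.
\]
\end{Corollary}

\begin{proof}
Let $\Pi$ be the linear automorphism $f\mapsto\pi(f)f$ of the free algebra on the $a^i_j$. It satisfies $\Pi(fg)=\phi(|g|,|f|)^{-1}\Pi(f)\Pi(g)$. Put $F\ket\bx=\prod_{r<s}\phi(\epsilon_{x_r},\epsilon_{x_s})\ket\bx$. Then $T_a^\zeta=F^{-1}T_aF$, and
\[
\bra{i\,\bu}FA_1F^{-1}\ket{j\,\bu}=\phi\Big(\epsilon_i-\epsilon_j,\sum_r\epsilon_{u_r}\Big)\,a^i_j.
\]
Consider the $(\bx,\by)$ entry of a product of copies of $A_1$ and of the $(T_a^\zeta)^{\pm1}$. At the $r$th copy of $A_1$, the second argument of $\phi$ above is $\sum_s\epsilon_{x_s}-\epsilon_{i_r}-\alpha_1-\dots-\alpha_{r-1}$. So this entry is the image under $\Pi$ of the corresponding entry for $T$, times a nonzero scalar. The scalar depends only on $\bx$ and $\by$, and equals $1$ when $\bx=\by$.

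Hence $\Pi$ induces a linear isomorphism $\REA\to\REA^\zeta$ taking $s_\lambda$ to $s_\lambda$. For each word in \eqref{eq:power} we have $\epsilon_{i_r}+\alpha_1+\dots+\alpha_{r-1}=\epsilon_i$ and $\sum_r\alpha_r=0$. So $\Pi$ fixes the braided powers, and $\Pi(a^M)=\pi_Ma^M$. Now apply $\Pi$ to Theorem \ref{main-thm}.
\end{proof}

\end{document}
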